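# Exact inertial and gravitational corrections to the $g$-factor of a geonium atom

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the frequencies of a trapped spin-1/2 particle in an arbitrary stationary spacetime, with trap fields that obey Maxwell's equations in that spacetime. No expansion is made in the acceleration, the rotation or the curvature. The result is an exact extension of the Brown–Gabrielse invariance theorem and a closed formula for $g$, valid for any misalignment and ellipticity of a harmonic trap. The formula contains no tidal term and no term linear in the acceleration, and its first-order rotation term is proportional to $g/2-1$. The shift of the measured electron $g/2$ due to the Earth's rotation is therefore $6.0\times10^{-20}$, in place of the earlier prediction $5.2\times10^{-17}$. For symmetric traps we extend the first-order result to all orders in $\hbar$ and $v/c$. It follows that the rotation shift of the muon anomaly frequency in an ideal storage ring vanishes at the magic momentum.

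## I. Introduction

The electron $g/2$ is known from Penning trap spectroscopy with an uncertainty of $1.3\times10^{-13}$ [1,2], and a tenfold improvement is being pursued [3]. These experiments take place in a laboratory that accelerates and rotates in a curved spacetime. It is therefore necessary to know how gravity enters the value of $g$ that they report.

Several authors have addressed this question. Ulbricht, Müller and Surzhykov [4] treated both the electron and the trap fields in Rindler spacetime. They found a shift quadratic in the acceleration, but their setting has no rotation or curvature. Notari and Bertacca [5] identified the Coriolis force as the leading effect for the muon and estimated it for the electron. Ito [6] included the acceleration $\mathbf a$, the rotation $\boldsymbol\Omega$ and the curvature at linear order and obtained

$$
\frac{\delta g}{2}=-\frac{\Omega_\parallel}{\omega_c}+\frac{a}{2\sqrt2}\sqrt{\frac{\hbar}{m\omega_c}}-\frac{GM}{r^3\omega_c^2}. \tag{1}
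$$

Here $\mathbf b=q\mathbf B/m$, $\omega_c=|\mathbf b|$, $\Omega_\parallel$ is the component of $\boldsymbol\Omega$ along $\mathbf b$, and $M,r$ are the Earth's mass and radius. The first term is $5.2\times10^{-17}$ for the electron. The derivation of Eq. (1) omits the electric field of the trap and the effect of gravity on the external fields. Alibabaei, Schwartz and Giulini [7] later corrected the underlying Hamiltonian and extended it to second order in the distance from the observer. Spin motion and electrodynamics on the rotating Earth have also been studied with storage rings in mind [8].

In this paper we keep the trap fields and impose Maxwell's equations on them. We show that the spin frequency and the three orbital frequencies satisfy

$$
\omega_s=\Big|\frac g2\,\mathbf b+\boldsymbol\Omega\Big|, \tag{2}
$$

$$
\bar\omega^2\equiv\omega_+^2+\omega_z^2+\omega_-^2=|\mathbf b+\boldsymbol\Omega|^2+\Omega^2-a^2+R_{uu}-\frac{q\rho}{m}. \tag{3}
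$$

All quantities are evaluated at the equilibrium point. We write $R_{uu}=R_{\mu\nu}u^\mu u^\nu$, where $u$ is the laboratory four-velocity, and $\rho$ is any ambient charge density. Equations (2) and (3) hold in every stationary spacetime. They determine the low-lying energies of the Dirac particle up to $O(\hbar^2)$, and they change all three terms of Eq. (1).

Without gravity, Eq. (3) is the invariance theorem of Brown and Gabrielse [9], whose trace argument we use. A related sum rule for neutral circular orbits in static, axisymmetric spacetimes is given in [10]. The spin-rotation coupling in Eq. (2) is that of Mashhoon [11]. The rotation term in Gauss's law, which drives the main cancellation, goes back to Schiff [12]. To our knowledge, Eq. (3) and its consequences for the rotation and tidal shifts are new.

Section II sets up the field equations and the Dirac equation. Section III derives the low-lying levels. Section IV treats the orbital motion, the spin and their coupling, and then goes beyond the harmonic approximation. Section V gives numbers for experiments, and Section VI concludes. The appendix solves the ideal rotating trap. We use Heaviside–Lorentz units with $c=1$ and signature $(-+++)$, and we write $\kappa=g/2-1$.

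## II. Dirac equation in a stationary laboratory frame

Let the apparatus follow the orbits of a timelike Killing vector $\partial_t$ that also preserves the electromagnetic field. Locally,

$$
ds^2=-N^2\vartheta^2+h_{ij}dx^idx^j,\qquad A=-\phi\,\vartheta+\mathcal A_i dx^i,\qquad \vartheta=dt-W_idx^i, \tag{4}
$$

with all coefficients smooth and independent of $t$. Three-dimensional vector operations refer to the metric $h$. The observers $u=N^{-1}\partial_t$ measure

$$
\mathbf a=\nabla\ln N,\quad \boldsymbol\Omega=\tfrac12N\,\mathrm{curl}\,\mathbf W,\quad \mathbf E=-\frac{\nabla\phi}{N},\quad \mathbf B=\mathrm{curl}\,\boldsymbol{\mathcal A}+\phi\,\mathrm{curl}\,\mathbf W. \tag{5}
$$

For example, a slowly rotating frame in flat space has $\mathbf W\simeq\boldsymbol\Omega\times\mathbf x$.

We need two standard identities. The dual field strength is $*F=\star E-NB\wedge\vartheta$, where $\star$ is the Hodge dual of $h$. Since $d\vartheta=-dW$, the part of $d{*F}$ not containing $\vartheta$ is $d{\star E}-NB\wedge dW$. Gauss's law therefore reads

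$$
\mathrm{div}\,\mathbf E=\rho+2\,\boldsymbol\Omega\cdot\mathbf B. \tag{6}
$$

Next, a Killing flow has no expansion or shear, so the Raychaudhuri equation [13] reduces to $\nabla_\mu a^\mu=R_{uu}-2\Omega^2$. Because $\sqrt{-g}=N\sqrt h$, its left side equals $N^{-1}\mathrm{div}(N\mathbf a)$. Hence

$$
\Delta N=N\,(R_{uu}-2\Omega^2). \tag{7}
$$

We describe the particle by the Dirac equation with a Pauli term,

$$
i\hbar(\nabla_0+\alpha^i\nabla_i)\psi=\beta\big[m-\mu(\boldsymbol\Sigma\cdot\mathbf B-i\boldsymbol\alpha\cdot\mathbf E)\big]\psi,\qquad \mu=\frac{\kappa q\hbar}{2m}. \tag{8}
$$

The derivatives include minimal coupling. They are taken along the tetrad $e_0=u$, $e_i=\bar e_i+W(\bar e_i)\partial_t$, where $\bar e_i$ is an orthonormal frame of $h$. The fields are prescribed, and radiative corrections enter only through $\kappa$.

If the tetrad is boosted at the rate $\mathbf k$ and rotated at the rate $\mathbf r$ along some direction, the spin connection in that direction is $\frac12\boldsymbol\alpha\cdot\mathbf k-\frac i2\boldsymbol\Sigma\cdot\mathbf r$. Along $e_0$ we have $\mathbf k=\mathbf a$ and $\mathbf r=\boldsymbol\Omega$. Along $e_i$ we have $\mathbf k=\boldsymbol\Omega\times\mathbf e_i$, and the rotation belongs to the spinor connection $\mathbf D$ of $h$. Using

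$$
\tfrac12\sum_i\alpha^i\,\boldsymbol\alpha\cdot(\boldsymbol\Omega\times\mathbf e_i)=i\,\boldsymbol\Sigma\cdot\boldsymbol\Omega ,
$$

we find that the connection terms not contained in $\mathbf D$ add up to $\frac12\boldsymbol\alpha\cdot\mathbf a+\frac i2\boldsymbol\Sigma\cdot\boldsymbol\Omega$.

The substitution $\psi=N^{-1/2}e^{-i\mathcal Et/\hbar}\chi(\mathbf x)$ removes the $\boldsymbol\alpha\cdot\mathbf a$ term. Equation (8) becomes $L(\mathcal E)\chi=0$, with

$$
L(\mathcal E)=\boldsymbol\alpha\cdot\boldsymbol\Pi+\beta m+\frac\hbar2\boldsymbol\Sigma\cdot\boldsymbol\Omega-\mu\beta(\boldsymbol\Sigma\cdot\mathbf B-i\boldsymbol\alpha\cdot\mathbf E)-\frac{\mathcal E-q\phi}{N}, \tag{9}
$$

$$
\boldsymbol\Pi=-i\hbar\mathbf D-q\boldsymbol{\mathcal A}-\mathcal E\,\mathbf W .
$$

No approximation has been made so far.

## III. Low-energy limit of the Dirac equation

We now expand about the point $p$ where the particle can stay at rest. This is a critical point of

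$$
V=mN+q\phi .
$$

By Eq. (5), the condition $\nabla V=0$ says that the electric field carries the particle's weight:

$$
q\mathbf E=m\mathbf a\quad\text{at }p. \tag{10}
$$

We normalize $N(p)=1$, so that $t$ is proper time at $p$, and we set $\phi(p)=0$. We also define, at $p$,

$$
K_{ij}=\frac1m\nabla_i\nabla_jV,\qquad \mathbf w=\mathbf b+2\boldsymbol\Omega. \tag{11}
$$

Write $\chi=(\xi,\zeta)$ in the Dirac representation and put

$$
U=\frac{\mathcal E-V}{N},\qquad Q=\boldsymbol\sigma\cdot(\boldsymbol\Pi-i\mu\mathbf E),\qquad C=2m+U-\frac\hbar2\boldsymbol\sigma\cdot\boldsymbol\Omega-\mu\,\boldsymbol\sigma\cdot\mathbf B .
$$

The matrix $C$ is invertible near $p$ when $\mathcal E-m$ and $\hbar$ are small. The lower half of $L\chi=0$ is solved by $\zeta=C^{-1}Q\xi$. The upper half is then $P\xi=0$, where

$$
P=Q^\dagger C^{-1}Q+\frac\hbar2\boldsymbol\sigma\cdot\boldsymbol\Omega-\mu\,\boldsymbol\sigma\cdot\mathbf B-U. \tag{12}
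$$

Take normal coordinates for $h$ at $p$ and a radially parallel frame. Put $\mathbf W$ and $\boldsymbol{\mathcal A}$ in the radial gauge, using $t\to t+f(\mathbf x)$ for the former. Then

$$
q\boldsymbol{\mathcal A}+m\mathbf W=\tfrac m2\,\mathbf w\times\mathbf x+\mathbf A_2(\mathbf x)+O(x^3),\qquad V=m+\tfrac m2\,\mathbf x\cdot K\mathbf x+V_3(\mathbf x)+O(x^4),
$$

where $\mathbf A_2$ is quadratic and $V_3$ is cubic.

Set $\epsilon=\sqrt\hbar$, $\mathbf x=\epsilon\mathbf y$ and $\mathcal E=m+\epsilon^2\lambda$. We let operators act on functions $\eta(\mathbf x)f(\mathbf y)$, where $f$ is a Schwartz function and $\eta$ is a fixed cutoff equal to one near $p$. In the $L^2$ norm, each factor of $\mathbf x$ or $\boldsymbol\Pi$ then costs one power of $\epsilon$. Derivatives of $\eta$ contribute $O(\epsilon^k)$ for every $k$.

Because $\nabla V(p)=0$, we have $U=O(\epsilon^2)$ and $C=2m+O(\epsilon^2)$. Thus $Q^\dagger C^{-1}Q=Q^\dagger Q/2m+O(\epsilon^4)$. Moreover,

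$$
Q^\dagger Q=(\boldsymbol\sigma\cdot\boldsymbol\Pi)^2-2\mu\,\boldsymbol\sigma\cdot(\mathbf E\times\boldsymbol\Pi)+O(\epsilon^4),
$$

$$
(\boldsymbol\sigma\cdot\boldsymbol\Pi)^2=\boldsymbol\Pi^2-\hbar\,\boldsymbol\sigma\cdot\big[q\mathbf B+2(m+U)\boldsymbol\Omega\big]+\tfrac14\hbar^2R_h .
$$

The second line is the Lichnerowicz formula, with $R_h$ the scalar curvature of $h$. Inserting these expressions and Eq. (10) into Eq. (12) gives

$$
P=\frac{\boldsymbol\Pi^2}{2m}-\frac\hbar2\boldsymbol\sigma\cdot\Big(\frac g2\mathbf b(\mathbf x)+\boldsymbol\Omega(\mathbf x)\Big)-\frac{\kappa\hbar}{2m}\boldsymbol\sigma\cdot(\mathbf a\times\boldsymbol\Pi)-U+O(\epsilon^4). \tag{13}
$$

In our coordinates $h_{ij}=\delta_{ij}+O(x^2)$ and the connection of $h$ is $O(x)$. They affect $\boldsymbol\Pi^2$ only at order $\epsilon^4$, as does the difference between $\mathcal E\mathbf W$ and $m\mathbf W$. With $\boldsymbol\pi=-i\nabla_y-\frac m2\mathbf w\times\mathbf y$, we obtain $P=\epsilon^2(H_0-\lambda)+\epsilon^3H_1+O(\epsilon^4)$, where

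$$
H_0=\frac{\boldsymbol\pi^2}{2m}+\frac m2\,\mathbf y\cdot K\mathbf y-\frac12\boldsymbol\sigma\cdot\Big(\frac g2\mathbf b+\boldsymbol\Omega\Big), \tag{14}
$$

$$
\begin{aligned}
H_1={}&-\frac{\boldsymbol\pi\cdot\mathbf A_2+\mathbf A_2\cdot\boldsymbol\pi}{2m}+V_3+(\mathbf a\cdot\mathbf y)\Big(\lambda-\frac m2\mathbf y\cdot K\mathbf y\Big)\\
&-\frac12\boldsymbol\sigma\cdot(\mathbf y\cdot\nabla)\Big(\frac g2\mathbf b+\boldsymbol\Omega\Big)-\frac{\kappa}{2m}\boldsymbol\sigma\cdot(\mathbf a\times\boldsymbol\pi).
\end{aligned} \tag{15}
$$

The coefficients here are evaluated at $p$.

We make two assumptions, both of which hold in the experiments [1,2].

1. The three orbital frequencies $\omega_i$ of $H_0$ are real, positive and distinct.
2. No $\omega_i$ equals $\omega_s$ or a sum $\omega_j+\omega_k$, with $j=k$ allowed. Here $\omega_s$ is defined by Eq. (2).

By the first assumption, a linear canonical transformation turns the orbital part of $H_0$ into three oscillators with signs $s_i=\pm1$ [14]. In a Penning trap the magnetron mode has the negative sign. The eigenfunctions $\xi_0$ of $H_0$ are Schwartz functions, with eigenvalues $\lambda=\sum_is_i\omega_i(n_i+\frac12)+m_s\omega_s$.

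Every term of $H_1$ contains one or three ladder operators, and every term that can flip the spin contains exactly one. By the second assumption, $H_1\xi_0$ is a finite sum of eigenfunctions whose eigenvalues differ from $\lambda$. We can therefore define

$$
\xi_1=-(H_0-\lambda)^{-1}H_1\xi_0,\qquad \xi=\eta\,(\xi_0+\epsilon\xi_1).
$$

The terms of order $\epsilon^2$ and $\epsilon^3$ in $P\xi$ now vanish. Hence, for each fixed set of quantum numbers, the spinor $\chi=(\xi,C^{-1}Q\xi)$ satisfies

$$
\|L(\mathcal E)\chi\|\le\mathrm{const}\cdot\hbar^2\|\chi\|,\qquad
\mathcal E=m+\hbar\Big[\sum_is_i\omega_i\big(n_i+\tfrac12\big)+m_s\omega_s\Big]. \tag{16}
$$

This is the usual harmonic quasimode construction [15], applied to Eq. (9). By Duhamel's formula, such a state remains stationary under a unitary evolution up to an error $O(\hbar t)$. This is the appropriate notion of a level, since $V$ has a saddle at $p$ and the trapped states are metastable. The terms of order $\hbar$ in Eq. (16) are exact in $\mathbf a$, $\boldsymbol\Omega$ and the curvature, and there is no term of order $\hbar^{3/2}$.

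## IV. Orbital motion and spin precession in gravity

### A. Particle trajectories

The orbital part of Eq. (14) gives

$$
\ddot{\mathbf x}=\dot{\mathbf x}\times\mathbf w-K\mathbf x. \tag{17}
$$

The same equation follows for a classical spinless particle by expanding

$$
-m\sqrt{N^2(1-\mathbf W\cdot\dot{\mathbf x})^2-\dot{\mathbf x}^2}-q\phi\,(1-\mathbf W\cdot\dot{\mathbf x})+q\boldsymbol{\mathcal A}\cdot\dot{\mathbf x}
$$

to second order about $p$. For $\mathbf x\propto e^{-i\omega t}$, the characteristic equation is

$$
\det(K-\omega^2)-\omega^2\,\mathbf w\cdot(K-\omega^2)\mathbf w=0 .
$$

This is a cubic in $\omega^2$, and the sum of its roots is

$$
\bar\omega^2=|\mathbf b+2\boldsymbol\Omega|^2+\mathrm{tr}\,K. \tag{18}
$$

The trace is not a free parameter. Equations (5) and (6) give

$$
\Delta\phi=-\mathrm{div}(N\mathbf E)=-N(\rho+2\boldsymbol\Omega\cdot\mathbf B+\mathbf a\cdot\mathbf E).
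$$

Combining this with Eqs. (7) and (10), we find

$$
\mathrm{tr}\,K=\Delta N+\frac qm\Delta\phi=R_{uu}-2\Omega^2-\frac{q\rho}m-2\boldsymbol\Omega\cdot\mathbf b-a^2. \tag{19}
$$

Substituting Eq. (19) into Eq. (18) proves Eq. (3).

The Coriolis force contributes $4\boldsymbol\Omega\cdot\mathbf b$ to $\bar\omega^2$, and Gauss's law removes half of it. In particular, a region with $\mathbf E=0$ and $\boldsymbol\Omega\cdot\mathbf B\ne0$ is not a vacuum solution in a rotating frame. The electrodes determine the traceless part of $K$, but they cannot change Eq. (19).

The Weyl tensor does not appear in Eq. (3). A vacuum tidal field is traceless, so its effects on the three modes cancel in the sum.

Two strong-field cases check the coefficients:

- **Circular Schwarzschild geodesic.** In the co-rotating Killing frame, $a=0$ and $\Omega^2=GM/r^3$ [16]. The proper-time epicyclic frequencies are $\omega_\theta^2=\Omega^2r/(r-3GM)$ and $\omega_r^2=\Omega^2(r-6GM)/(r-3GM)$, and the third frequency is zero. Their squares sum to $2\Omega^2$, as Eq. (3) requires.
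- **Extremal test charge in a Majumdar–Papapetrou field.** Here $V$ is constant and $\mathbf b=\boldsymbol\Omega=0$, so all frequencies vanish. Equation (3) agrees, because $q^2=4\pi Gm^2$ implies $R_{uu}=4\pi GE^2=a^2$.

### B. Spin kinematics

The spin frequency in Eq. (16) is given by Eq. (2). Define $\Lambda=R_{uu}-q\rho/m$, and let $\Omega_\perp$ be the magnitude of the part of $\boldsymbol\Omega$ transverse to $\mathbf b$. For $\Omega<\omega_c$ and $g\ge2$, we solve Eq. (2) for $g\omega_c/2$ and Eq. (3) for $\omega_c$. The ratio is

$$
\boxed{\;\frac g2=\frac{\sqrt{\omega_s^2-\Omega_\perp^2}-\Omega_\parallel}{\sqrt{\bar\omega^2-\Omega^2-\Omega_\perp^2+a^2-\Lambda}-\Omega_\parallel}\;} \tag{20}
$$

This formula requires no knowledge of $|\mathbf B|$, the trap geometry or the tidal field.

An analysis that ignores gravity reports $\omega_s/\bar\omega$. Its error is $\delta g/2=\omega_s/\bar\omega-g/2$. Through second order in $\Omega$, $a$ and $|\Lambda|^{1/2}$, this is

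$$
\frac{\delta g}2=-\kappa\frac{\Omega_\parallel}{\omega_c}+\kappa\frac{\Omega_\parallel^2}{\omega_c^2}+\frac{\Omega_\perp^2}{g\,\omega_c^2}-\frac g4\,\frac{\Omega^2+\Omega_\perp^2-a^2+\Lambda}{\omega_c^2}. \tag{21}
$$

At first order, $\omega_s$ and $\bar\omega$ are both shifted by $\Omega_\parallel$. A common shift changes their ratio only in proportion to $\kappa$. The $a^2$ term corresponds to the Rindler effect of Ref. [4].

### C. Spin-orbit coupling

The second term of Eq. (1) was derived from the inertial coupling $\mathbf S\cdot(\mathbf a\times\boldsymbol\Pi)/2m$ [17] acting between degenerate levels. The electric field adds the coupling $-(1+2\kappa)\,q\,\mathbf S\cdot(\mathbf E\times\boldsymbol\Pi)/2m^2$. Both terms are present in the Hamiltonian of Ref. [4].

The electric term is formally of order $1/m^2$, but Eq. (10) makes it as large as the inertial one. Their sum is the term found in Eq. (13):

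$$
H_{\rm so}=-\frac\kappa m\,\mathbf S\cdot(\mathbf a\times\boldsymbol\Pi). \tag{22}
$$

For $g=2$ the coupling vanishes. For the physical electron, the two levels that it connects are separated by the anomaly energy $\simeq\hbar\kappa\omega_c$, so it acts only at second order. With $\mathbf a\parallel\mathbf b$, its lowest matrix element is $\hbar\kappa a\sqrt{\hbar\omega_c/2m}$. The resulting fractional shift is

$$
\kappa\Big(\frac a{\omega_c}\Big)^2\frac{\hbar\omega_c}{2m}\sim10^{-51}.
$$

In neither case does Eq. (22) give a shift linear in $a$. This agrees with the absence of an $\hbar^{3/2}$ term in Eq. (16).

### D. Beyond the harmonic approximation

The $O(\hbar^2)$ terms left out of Eq. (16) include the relativistic mass shift, whose relative size is $10^{-9}$. We now show that such terms do not spoil the first-order cancellation.

We drop the curvature and work to first order in $\mathbf a$ and $\boldsymbol\Omega$, so that $N=1+\mathbf a\cdot\mathbf x$, $\mathbf W=\boldsymbol\Omega\times\mathbf x$ and $h_{ij}=\delta_{ij}$. Suppose that the unperturbed fields are source-free in the trapping region. Suppose also that they are invariant under the group $\Gamma$ generated by rotations about the $z$-axis and the reflection $z\to-z$. Anharmonic terms and a magnetic bottle are allowed. We orient $z$ along $\mathbf b$.

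A perturbation is a triple $d=(\mathbf a,\boldsymbol\Omega,\delta A)$ that satisfies the linearized source-free Maxwell equations. We assume nothing else about the response $\delta A$ of the apparatus. These triples form a linear space on which $\Gamma$ acts.

Consider a nondegenerate level with spinor $\chi$ and angular momentum $J_z=\hbar j$. Its first-order shift

$$
\ell(d)=\frac{\langle\chi,\delta L\,\chi\rangle}{\langle\chi,\chi\rangle}
$$

is linear in $d$. Each element of $\Gamma$ multiplies $\chi$ by a phase, and Eq. (9) is covariant under rotations and reflections. Therefore $\ell$ is $\Gamma$-invariant, and we may replace $d$ by its average over $\Gamma$.

Since $\mathbf a$ is a polar vector and $\boldsymbol\Omega$ is an axial vector, the average has $\mathbf a=0$, $\boldsymbol\Omega=\Omega_\parallel\hat{\mathbf z}$ and a $\Gamma$-invariant field. It describes a symmetric trap rotating about its own axis.

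Now pass to the inertial azimuth $\varphi'=\varphi+\Omega_\parallel t$. The averaged field does not depend on $\varphi$, so it is stationary and source-free in the inertial frame as well. An inertial solution proportional to $e^{-i\mathcal E't/\hbar+ij\varphi'}$ has the laboratory energy

$$
\boxed{\;\mathcal E=\mathcal E'-\hbar\,\Omega_\parallel\,j\;} \tag{23}
$$

Here the $\mathcal E'$ are the levels of one and the same symmetric trap at rest in an inertial frame. Equation (23) is first order in $\mathbf a$ and $\boldsymbol\Omega$. It involves no expansion in $\hbar$, in $v/c$ or in the anharmonicity.

A cyclotron excitation has $\Delta j=-1$, while the axial and anomaly transitions have $\Delta j=0$. Consequently, any analysis of these three lines that is correct for inertial traps becomes correct on the rotating Earth once $\Omega_\parallel$ is subtracted from the cyclotron line.

## V. Detectability in $g$-factor measurements

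### A. Electron

Apart from a cavity correction, the experiments [1,2] evaluate

$$
\frac g2=1+\frac{\omega_a-\omega_z^2/2f}{f+3\delta/2+\omega_z^2/2f}. \tag{24}
$$

Here $\omega_a$ is the anomaly line, $f$ is the observed cyclotron line and $\delta$ is the relativistic shift, all written as angular frequencies. By Eq. (23), the error caused by rotation is $\Omega_\parallel$ times the derivative of Eq. (24) with respect to $f$:

$$
\frac{\delta g}2=-\frac{\Omega_\parallel}{\omega_c}\Big(\kappa-\frac g2\,\frac{\omega_z^2}{2f^2}\Big). \tag{25}
$$

The second term arises because the magnetron frequency is inferred and not measured. It is about $2.5\times10^{-4}$ of the first, so Eq. (25) confirms the leading term of Eq. (21).

For comparison we use the parameters of Ref. [6]: $\omega_c/2\pi=150$ GHz, $\Omega=7.27\times10^{-5}\ \mathrm{s}^{-1}$, $a=9.81\ \mathrm{m/s^2}$, and a vertical field at latitude $42.4^\circ$, so that $|\Omega_\parallel|=0.674\,\Omega$. We take $\rho=0$. The Ricci term is sourced by the magnetic field itself, $R_{uu}\simeq4\pi GB^2$. The results are listed in Table I.

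**Table I.** Contributions to $\delta g/2$ for an electron with $\mathbf B$ pointing upward.

| Effect | Eq. (1), from Ref. [6] | Eq. (21) |
|---|---|---|
| Rotation, first order | $5.2\times10^{-17}$ | $6.0\times10^{-20}$ |
| Rotation, second order | not included | $-3.0\times10^{-33}$ |
| Acceleration, first order | $4.3\times10^{-25}$ | $0$ |
| Acceleration, second order | not included | $6.0\times10^{-40}$ |
| Tidal field | $-1.7\times10^{-30}$ | $0$ |
| Ricci curvature | not included | $-1.2\times10^{-43}$ |

The last column refers to the ratio $\omega_s/\bar\omega$ of harmonic frequencies. Its smaller entries display the structure of Eq. (21) and are not a complete error budget at that level.

The leading shift is smaller than predicted by Eq. (1) by the factor $1/\kappa\simeq860$. It lies more than six orders of magnitude below the present uncertainty. It changes sign when the field is reversed or the electron is replaced by a positron.

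### B. Protons and ions

For protons and antiprotons $\kappa\simeq1.79$, so there is no suppression. At $\omega_c/2\pi=30$ MHz, Eq. (21) gives $|\delta g/2|$ up to $7\times10^{-13}$, depending on the orientation of the field. The antiproton measurement [18] has an uncertainty of $4.2\times10^{-9}$.

Equation (3) also applies to mass spectrometry. It gives $\bar\omega\simeq\omega_c+\Omega_\parallel$ for every ion, an offset of up to $11.6\ \mu$Hz. At a cyclotron frequency of 1 MHz this is a fractional effect of up to $1.2\times10^{-11}$. It cancels in the frequency ratio of ions with equal $q/m$.

### C. Muon

Because Eq. (23) holds at any speed, it also covers storage rings. We idealize the ring as $\Gamma$-invariant, with smooth focusing, and consider a circular orbit in the mirror plane. Let the orbit have radius $r_0$, speed $v$ and Lorentz factor $\gamma$.

The precession of the spin relative to the momentum is the classical limit of the splitting between two levels with equal $j$. By Eq. (23), it equals the precession in the associated inertial ring.

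Let $B_z$ and $E_r$ be the laboratory fields averaged around the orbit. On the design orbit, $E_r$ vanishes up to $O(\Omega)$. To first order the inertial fields are then $B_z'=B_z$ and $E_r'=E_r-\Omega_\parallel r_0B_z$. The Bargmann–Michel–Telegdi equation [19] for planar motion gives

$$
\omega_a=\kappa\omega_c-\Big(\kappa-\frac1{\gamma^2-1}\Big)v\,\frac{qE_r'}m. \tag{26}
$$

Setting $E_r=0$ and using $r_0\omega_c=\gamma v$ at zeroth order, we obtain

$$
\omega_a=\kappa\omega_c-\frac{\Omega_\parallel}\gamma+\kappa\gamma v^2\,\Omega_\parallel
=\kappa\omega_c+\frac{\Omega_\parallel}\gamma\big[\kappa(\gamma^2-1)-1\big]. \tag{27}
$$

The term $-\Omega_\parallel/\gamma$ has the size of the Coriolis correction of Ref. [5], where rates are referred to the local time $dT=\gamma\,d\tau$ accumulated along the orbit. A detector clock instead reads $t$, and

$$
\frac{dT}{dt}=1-\mathbf W\cdot\dot{\mathbf x}=1+\Omega_\parallel r_0v .
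$$

This Sagnac factor, multiplying $\kappa\omega_c$, accounts for the other rotation term in Eq. (27).

At the magic momentum, $\kappa(\gamma^2-1)=1$, the two terms cancel. Equation (26) shows that the cancellation persists for any $E_r$ of order $\Omega$.

A first-order effect remains in the magnetometer. The spin-rotation coupling shifts the proton NMR frequency, about $61.8$ MHz, by a fraction $1.3\times10^{-13}$ at the latitude of Fermilab. With the auxiliary constants held fixed, this gives $|\delta g/2|\simeq1.5\times10^{-16}$. The nonrelativistic extrapolation in Ref. [6] gave $1.2\times10^{-12}$.

## VI. Conclusion

We have derived the harmonic spectrum of a trapped Dirac particle in a general stationary spacetime. Gauss's law and the Raychaudhuri equation fix the trace of the restoring force. This yields the invariance theorem (3) and the formula (20) for $g$, both exact in the acceleration, the rotation and the curvature.

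The tidal term and the term linear in the acceleration in Eq. (1) are absent, and the rotation term is multiplied by $g/2-1$. For symmetric traps, Eq. (23) gives the first-order effect to all orders in $\hbar$ and $v/c$. The resulting electron shift is $6.0\times10^{-20}$, and the shift of the muon anomaly frequency vanishes at the magic momentum.

We have not treated time-dependent backgrounds, image charges or cavity shifts. The muon result concerns the design orbit of a smooth-focusing ring.

## Appendix: The ideal Penning trap in a rotating frame

Take flat spacetime and a trap on the rotation axis, with $\boldsymbol\Omega=\Omega_\parallel\hat{\mathbf z}$, $\mathbf b=\omega_c\hat{\mathbf z}$ and $K=\mathrm{diag}(k,k,\omega_z^2)$. Equation (19) requires

$$
2k=-\omega_z^2-2\Omega_\parallel^2-2\Omega_\parallel\omega_c .
$$

For $x+iy\propto e^{-i\omega t}$, Eq. (17) becomes $\omega^2-(\omega_c+2\Omega_\parallel)\omega-k=0$. Hence

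$$
\omega_\pm=\Omega_\parallel+\frac12\Big(\omega_c\pm\sqrt{\omega_c^2-2\omega_z^2}\Big),\qquad \omega_s=\Omega_\parallel+\frac g2\omega_c. \tag{A1}
$$

The cyclotron, magnetron and spin frequencies are each shifted by $\Omega_\parallel$. The anomaly frequency $\omega_s-\omega_+$ is unshifted at fixed $\omega_z$, in agreement with Eq. (23).

The full Coriolis shift $2\Omega_\parallel$ appears in the sum $\omega_++\omega_-$. An experiment that measured this sum and identified it with $\omega_c$ would find $\delta g/2=-(1+2\kappa)\Omega_\parallel/\omega_c$. For $\kappa=0$ this is the first term of Eq. (1). That term thus describes a sideband determination of $\omega_c$, whereas the electron experiments use Eq. (24).
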